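\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\mathrm{Diff}^+(S^1)}
\newcommand{\mob}{\mathrm{M\ddot{o}b}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Local translations and the split property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

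\begin{abstract}
We give a short proof of the theorem of Morinelli, Tanimoto and Weiner that every diffeomorphism covariant local net on the circle has the split property. When one of two intervals is translated away from the other, the vacuum state converges \emph{in norm} to the product vacuum state, which is therefore normal. The convergence follows from one Fourier estimate and the dilates of one diffeomorphism. The stress-energy tensor is not used.

The proof also shows that a M\"obius covariant net is split if and only if one can unitarily translate a local algebra while keeping a distant one fixed.
\end{abstract}

\section{Introduction}

Locality says that the observables of two separated regions commute. The \emph{split property} says that they are independent: the von Neumann algebra they generate is a tensor product. Buchholz proved it for free fields by constructing normal product states \cite{Bu74}, and the structure of split inclusions was worked out by Doplicher and Longo \cite{DL}. In models it is usually derived from a bound on the density of states, such as nuclearity \cite{BW} or, on the circle, the trace class condition on $e^{-\beta L_0}$ \cite{BDL07}.

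M\"obius covariance alone does not give the split property, as infinite tensor products show \cite{CW}. Morinelli, Tanimoto and Weiner discovered that diffeomorphism covariance does \cite{MTW}. Recently Henriques and Tener showed that even the trace class condition is automatic \cite{HT}. Their work takes the theorem of \cite{MTW} as an input, and we know of no other proof of that theorem.

The argument of \cite{MTW} studies the functionals $AB\mapsto\langle\Omega,Az^{L_0}B\Omega\rangle$, where $A$ and $B$ are localized in separated intervals. Its core is a factorization of $r^{L_0}$ into two local operators. This uses the stress-energy tensor on nonsmooth test functions \cite{CW}, covers of the M\"obius group, and an operator identity from \cite{BDL07}. A second factorization, based on Olshanskii's holomorphic semigroups \cite{Ol}, gives normality along a whole circle $|z|=r$, and Cauchy's formula then reaches the product state at $z=0$. The conclusion uses the factoriality of two-interval algebras, deduced from \cite{GLW}. The proof below needs none of these ingredients.

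Our argument runs as follows. Place the two intervals on the real line and translate the right one by $t$. Let $\omega$ be the vacuum state and $\tau_t$ the translation automorphism. The formula
\[
\omega_t(AB)=\omega(A\,\tau_t(B))
\]
defines a normal state on the original two-interval algebra, because a diffeomorphism performs this motion. On each product $AB$, these states tend to the product vacuum state as $t\to\infty$. We prove that
\begin{equation}\label{eq:intro}
\|\omega_{2t}-\omega_t\|=O(t^{-1/2}).
\end{equation}
This is summable along $t,2t,4t,\dots$, so the limit is normal.

Two observations give \eqref{eq:intro}. First, the passage from $t$ to $2t$ is implemented by a dilate $V_t$ of one fixed unitary, so the number $\langle\Omega,V_t\Omega\rangle$ is independent of $t$, and it can be made nonzero. Second, $V_t$ still performs this passage if both intervals are shifted by a small fraction of $t$, so we may average observables over such shifts. By locality and positivity of the energy, an averaged observable acts on $\Omega$ as a scalar, up to an error $O(t^{-1/2})$. Two scalars intertwined by an operator with nonzero vacuum expectation must be equal, and \eqref{eq:intro} is the approximate form of this remark.

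Several ideas here have earlier sources. The passage from normal product states to type I factors is due to Buchholz \cite{Bu74}. Aiming at the product vacuum state, and moving one interval by a diffeomorphism which fixes the other, are both taken from \cite{MTW}. Controlling spectral measures by commutators is a classical technique; compare \cite{Bu90} and the cluster theorem of \cite{FJ}. Dilations were used to obtain norm convergence of local states by Roberts \cite{Ro}. The new step is the estimate \eqref{eq:intro}.

Section \ref{sec:prelim} fixes the setting and reduces the split property to the normality of the product vacuum state. The two observations above are made precise in Sections \ref{sec:local} and \ref{sec:average}. The theorem is proved in Section \ref{sec:normal}, and Section \ref{sec:outlook} discusses its hypotheses.

\section{Preliminaries}\label{sec:prelim}

An \emph{interval} of $S^1$ is an open connected subset which is neither empty nor dense. We write $\I$ for the set of intervals and $I'$ for the interior of $S^1\setminus I$. A \textbf{M\"obius covariant net} $(\A,U,\Omega)$ consists of von Neumann algebras $\A(I)$, $I\in\I$, on a Hilbert space $\h$, a strongly continuous unitary representation $U$ of $\mob\simeq\mathrm{PSL}(2,\RR)$, and a unit vector $\Omega$, subject to the following axioms.
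\begin{enumerate}
\item \textsc{Isotony:} $\A(I)\subset\A(J)$ for $I\subset J$.
\item \textsc{Locality:} $\A(I)$ and $\A(J)$ commute for disjoint $I$ and $J$.
\item \textsc{Covariance:} $\Ad U(g)(\A(I))=\A(gI)$ for $g\in\mob$.
\item \textsc{Positive energy:} the generator $L_0$ of the rotations is positive.
\item \textsc{Vacuum:} the space of $U$-invariant vectors is $\CC\Omega$, and $\Omega$ is cyclic for $\bigvee_I\A(I)$.
\end{enumerate}
The net is \textbf{conformal} if $U$ extends to a strongly continuous projective unitary representation of $\diff$ with two properties: $\Ad U(\gamma)(\A(I))=\A(\gamma I)$, and $U(\gamma)$ commutes with $\A(I)$ whenever $\gamma$ fixes $I$ pointwise. We do not assume $\h$ to be separable. Scalar products are linear in the second variable, and $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$.

We identify $S^1$ with $\RR\cup\{\infty\}$ by the Cayley transform. The translations $x\mapsto x+s$ and the dilations $x\mapsto tx$, $t>0$, belong to $\mob$. We denote their unitaries by $T(s)=e^{isP}$ and $D(t)$, and put $\tau_s=\Ad T(s)$. Thus $D(t)T(s)D(t)^*=T(ts)$. For bounded intervals of $\RR$, the notation $I_a<I_b$ means $\sup I_a<\inf I_b$.

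We use three standard consequences of axioms 1--5; see \cite[Section 1 and Appendix B]{GL}.
\begin{enumerate}
\setcounter{enumi}{5}
\item \textsc{Reeh--Schlieder property:} $\Omega$ is cyclic and separating for every $\A(I)$.
\item \textsc{Haag duality:} $\A(I')=\A(I)'$.
\item \textsc{Spectrum of translations:} $P\ge0$ and $\ker P=\CC\Omega$.
\end{enumerate}
By the Reeh--Schlieder property, $\Omega$ is also cyclic and separating for $\A(I_a)\vee\A(I_b)$ when $I_a<I_b$. Moreover, since a von Neumann algebra is spanned by its unitaries,
\begin{equation}\label{eq:overlap}
\text{for every $J\in\I$ and $\xi\neq0$ there is a unitary $u\in\A(J)$ with $\langle\Omega,u\xi\rangle\neq0$.}
\end{equation}

We also need two general facts on von Neumann algebras. The normal states form a complete set for the norm. If the algebra has a cyclic and separating vector, then every normal state is a vector state, and a faithful one is given by a cyclic vector \cite[Proposition 2.5.30 and Theorem 2.5.31]{BR}. Finally, note that a normal linear map on $\A(I_a)\vee\A(I_b)$ is determined by its values on the products $AB$, with $A\in\A(I_a)$ and $B\in\A(I_b)$, because these span a $\sigma$-weakly dense subalgebra.

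\begin{definition}
A M\"obius covariant net has the \textbf{split property} if, for all $I_1,I_2\in\I$ with $\overline{I_1}\subset I_2$, there is a type I factor $\R$ such that $\A(I_1)\subset\R\subset\A(I_2)$.
\end{definition}

The following criterion is essentially that of \cite{Bu74}. We include a proof.

\begin{proposition}\label{prop:criterion}
Let $(\A,U,\Omega)$ be a M\"obius covariant net. Suppose that for all bounded intervals $I_a<I_b$ there is a normal state $\phi$ on $\A(I_a)\vee\A(I_b)$ such that
\begin{equation}\label{eq:product}
\phi(AB)=\omega(A)\omega(B),\qquad A\in\A(I_a),\ B\in\A(I_b).
\end{equation}
Then the net has the split property.
\end{proposition}

\begin{proof}
Fix $I_a<I_b$ and put $\M=\A(I_a)\vee\A(I_b)$. We first show that $\phi$ is faithful. Choose $\varepsilon>0$ so that the $\varepsilon$-neighbourhoods of the two intervals still satisfy $\tilde I_a<\tilde I_b$. Let $\eta$ be a vector giving the state \eqref{eq:product} for this larger pair. A unitary localized away from $\tilde I_a\cup\tilde I_b$ can be applied to $\eta$ without changing that state, so by \eqref{eq:overlap} we may assume $\langle\Omega,\eta\rangle\neq0$. We have
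\[
\langle\eta,\tau_s(X)\eta\rangle=\phi(X),\qquad X\in\M,\ |s|<\varepsilon,
\]
since both sides are normal in $X$ and agree on products.

Suppose that $\phi(X^*X)=0$. Then $XT(-s)\eta=0$ for $|s|<\varepsilon$. As $P\geq0$, the function $z\mapsto Xe^{izP}\eta$ is continuous on the closed upper half-plane and analytic in its interior. It vanishes on a real interval, hence everywhere by Schwarz reflection. Putting $z=iy$ and letting $y\to\infty$ gives $\langle\Omega,\eta\rangle X\Omega=0$. Since $\Omega$ is separating, $X=0$.

Being faithful, $\phi$ is given by a vector $\zeta$ which is cyclic for $\M$. By \eqref{eq:product}, the assignment $AB\zeta\mapsto A\Omega\otimes B\Omega$ preserves scalar products. Both families of vectors are total, so it extends to a unitary $W:\h\to\h\otimes\h$, and
\begin{equation}\label{eq:W}
WABW^*=A\otimes B,\qquad A\in\A(I_a),\ B\in\A(I_b).
\end{equation}
The type I factor $\R=W^*(\B(\h)\otimes\one)W$ then satisfies $\A(I_a)\subset\R\subset\A(I_b)'$.

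Now let $\overline{I_1}\subset I_2$. After a rotation placing $\infty$ in the appropriate gap between $I_1$ and $I_2'$, these two intervals are bounded and $I_1<I_2'$. Take them as $I_a$ and $I_b$. Then $\A(I_b)'=\A(I_2)$ by Haag duality, and $\R$ is the required factor.
\end{proof}

\section{Local implementation of translations}\label{sec:local}

From here to the end of Section \ref{sec:normal}, $(\A,U,\Omega)$ is a conformal net. Diffeomorphisms enter only through the next lemma.

\begin{lemma}\label{lem:local}
Let $I_a<I_b$ be bounded intervals and $t\geq0$. There is a unitary $V$ such that
\begin{equation}\label{eq:local}
VAV^*=A,\quad VBV^*=\tau_t(B),\qquad A\in\A(I_a),\ B\in\A(I_b).
\end{equation}
It can be chosen with $\langle\Omega,V\Omega\rangle\neq0$.
\end{lemma}

\begin{proof}
Take a smooth, compactly supported vector field on $\RR$ which is $0$ on $I_a$ and $d/dx$ on $[\inf I_b,\,\sup I_b+t]$. Let $\gamma\in\diff$ be its flow at time $t$. Then $\gamma$ fixes $I_a$ pointwise, and $x\mapsto\gamma(x)-t$ fixes $I_b$ pointwise. Hence $V=U(\gamma)$ commutes with $\A(I_a)$ and $T(-t)V$ commutes with $\A(I_b)$, which is \eqref{eq:local}.

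These relations persist when $V$ is replaced by $uV$, where $u$ is a unitary localized away from $I_a\cup(I_b+t)$. The last claim thus follows from \eqref{eq:overlap}.
\end{proof}

Put $K=(-\frac13,\frac13)$. Apply the lemma to the pair $K<K+1$ with $t=1$, and call the resulting unitary $V_1$. Let
\[
\kappa=|\langle\Omega,V_1\Omega\rangle|>0,\qquad V_t=D(t)V_1D(t)^*\quad(t>0).
\]
By dilation covariance and the invariance of $\Omega$,
\begin{gather}
V_tAV_t^*=A,\quad V_tBV_t^*=\tau_t(B),\qquad A\in\A(tK),\ B\in\A(tK+t),\label{eq:Vt}\\
|\langle\Omega,V_t\Omega\rangle|=\kappa.\label{eq:kappa}
\end{gather}

\section{Averages over translations}\label{sec:average}

The following estimate depends only on the \emph{measure} of the set of translations for which commutativity fails. It therefore applies uniformly to operators localized in two intervals, however far apart they are.

\begin{lemma}\label{lem:average}
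Let $X\in\B(\h)$ be self-adjoint with $\|X\|\le1$. Suppose that $[X,\tau_s(X)]=0$ for all $s$ outside a set of Lebesgue measure at most $m<\infty$. Then
\begin{equation}\label{eq:average}
\left\|\frac1L\int_0^LT(s)X\Omega\,ds-\omega(X)\Omega\right\|\le\sqrt{\frac mL},\qquad L>0.
\end{equation}
Moreover, $T(s)X\Omega\to\omega(X)\Omega$ weakly as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $P$ in the vector $\xi=X\Omega-\omega(X)\Omega$. Since $\xi\perp\ker P$, this measure is concentrated on $(0,\infty)$. Let $\check\mu$ be its image under $p\mapsto-p$. Then
\[
\omega([X,\tau_s(X)])=\langle\xi,T(s)\xi\rangle-\langle\xi,T(-s)\xi\rangle=\int e^{isp}\,d(\mu-\check\mu)(p).
\]
As a function of $s$, the left side has $L^1$-norm at most $2m$. By Fourier inversion, $\mu-\check\mu$ has a density bounded by $m/\pi$. But $\check\mu$ vanishes on $(0,\infty)$, so $\mu$ itself has a density bounded by $m/\pi$. The square of the left side of \eqref{eq:average} is therefore
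\[
\int\left|\frac1L\int_0^Le^{isp}\,ds\right|^2d\mu(p)
\le\frac m\pi\int_0^\infty\frac{\sin^2(Lp/2)}{(Lp/2)^2}\,dp=\frac mL.
\]
Finally, $\mu$ is absolutely continuous, so $T(s)\xi\to0$ weakly by the Riemann--Lebesgue lemma.
\end{proof}

\section{Normality of the product vacuum state}\label{sec:normal}

Fix intervals $I_a<I_b$ contained in $(-\ell,\ell)$, and let $\M=\A(I_a)\vee\A(I_b)$. Throughout this section, $A\in\A(I_a)$ and $B\in\A(I_b)$. For each $t\geq0$, Lemma \ref{lem:local} gives a normal $*$-isomorphism
\[
\beta_t:\M\to\A(I_a)\vee\A(I_b+t),\qquad\beta_t(AB)=A\,\tau_t(B).
\]
Thus $\omega_t=\omega\circ\beta_t$ is a normal state on $\M$.

\begin{proposition}\label{prop:doubling}
For $t\ge6\ell$,
\[
\|\omega_{2t}-\omega_t\|\le\frac{17}\kappa\sqrt{\frac\ell t}.
\]
\end{proposition}

\begin{proof}
The functional $\omega_{2t}-\omega_t$ is hermitian, so it suffices to estimate it on a self-adjoint $X\in\M$ with $\|X\|\le1$. Put $Y=\beta_t(X)$, $Z=\beta_{2t}(X)$ and $L=t/6$.

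For $s\in[0,L]$, both $I_a+s$ and $I_b+s$ lie in $tK=(-t/3,t/3)$. Hence \eqref{eq:Vt} gives
\[
V_t\,\tau_s(A)\,\tau_{s+t}(B)\,V_t^*=\tau_s(A)\,\tau_{s+2t}(B).
\]
So the normal maps $\Ad V_t\circ\tau_s\circ\beta_t$ and $\tau_s\circ\beta_{2t}$ agree on products, and thus on $\M$. In particular $V_t\tau_s(Y)=\tau_s(Z)V_t$. Taking vacuum expectations and averaging over $s$, we obtain
\begin{equation}\label{eq:key}
\left\langle V_t^*\Omega,\ \frac1L\int_0^LT(s)Y\Omega\,ds\right\rangle
=\left\langle\frac1L\int_0^LT(s)Z\Omega\,ds,\ V_t\Omega\right\rangle.
\end{equation}

By locality, $Y$ commutes with $\tau_s(Y)$ unless $s$ is within distance $2\ell$ of one of the points $0,t,-t$. The same holds for $Z$ with the points $0,2t,-2t$. Lemma \ref{lem:average} therefore applies to both operators with $m=12\ell$. It shows that the two sides of \eqref{eq:key} differ from
\[
\omega(Y)\langle\Omega,V_t\Omega\rangle\qquad\text{and}\qquad\omega(Z)\langle\Omega,V_t\Omega\rangle,
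\]
respectively, by at most $\sqrt{m/L}=\sqrt{72\ell/t}$. Using \eqref{eq:kappa}, we conclude that
\[
\kappa\,|\omega_{2t}(X)-\omega_t(X)|=\kappa\,|\omega(Z)-\omega(Y)|\le2\sqrt{72\ell/t}\le17\sqrt{\ell/t}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every conformal net on the circle has the split property.
\end{theorem}

\begin{proof}
Fix $t\geq6\ell$. By Proposition \ref{prop:doubling}, the normal states $\omega_{2^nt}$, $n=0,1,2,\dots$, form a Cauchy sequence in norm. Their limit $\phi$ is a normal state on $\M$. Apply the last statement of Lemma \ref{lem:average} to the real and imaginary parts of $B$, suitably normalized. This gives
\[
\phi(AB)=\lim_{n\to\infty}\langle A^*\Omega,T(2^nt)B\Omega\rangle=\omega(A)\omega(B).
\]
The pair $I_a<I_b$ was arbitrary, so Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\section{Outlook}\label{sec:outlook}

The proof used diffeomorphism covariance only to obtain \eqref{eq:local}. That condition is also necessary, by the construction behind the quantum Noether theorem of Buchholz, Doplicher and Longo \cite{BDL86}.

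\begin{corollary}
A M\"obius covariant net has the split property if and only if, for all bounded intervals $I_a<I_b$ and all $t\geq0$, some unitary $V$ satisfies \eqref{eq:local}.
\end{corollary}

\begin{proof}
Sufficiency is the proof of Theorem \ref{thm:main}. Conversely, suppose the net is split, and let $I_a<I_b$. A type I factor between $\A(I_a)$ and $\A(I_b)'$ gives a factorization $\h\simeq\K_a\otimes\K_b$ in which $\A(I_a)$ acts on $\K_a$ and $\A(I_b)$ on $\K_b$. The tensor product of the restrictions of $\omega$ to $\B(\K_a)$ and $\B(\K_b)$ is a normal state satisfying \eqref{eq:product}. The proof of Proposition \ref{prop:criterion} now provides, for each $t\geq0$, a unitary $W_t$ satisfying \eqref{eq:W} for the pair $I_a<I_b+t$. Take $V=W_t^*(\one\otimes T(t))W_0$.
\end{proof}

In particular, the non-split M\"obius covariant nets of \cite{CW} fail \eqref{eq:local}. The two-dimensional non-split conformal net of \cite{MTW} escapes our argument for a different reason. Lemma \ref{lem:average} needs a single translation group which has a positive generator and also makes distant observables commute. In Minkowski space the axioms give the first property in timelike and lightlike directions, and the second in spacelike directions. On a chiral line both hold at once.

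Finally, summing the bounds of Proposition \ref{prop:doubling} yields a cluster estimate which is uniform over the whole two-interval algebra:
\[
\|\omega_t-\phi\|\le\frac{60}\kappa\sqrt{\frac\ell t},\qquad t\ge6\ell.
\]
We do not expect the exponent $\frac12$ to be optimal. It would be interesting to know whether a refinement of the averaging argument also gives a direct proof of the trace class theorem of \cite{HT}.

\end{document}
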